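\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Codimension Rigidity]{A Short Proof of Codimension Rigidity for Ancient Mean Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stryker and Sun showed that an ancient mean curvature flow which converges fast enough to a compact shrinker at $-\infty$ has the codimension of that shrinker. We give a short proof based on one monotone quantity, the rescaled Gaussian variance of a coordinate function. The same argument reaches the critical rate of convergence when the first eigenvalue of the shrinker is less than $1/2$.
\end{abstract}

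\maketitle

\section{Introduction}

Let $M$ be a closed $n$-manifold. A smooth family of immersions $x(\cdot,t):M\to\R^N$, written $M_t$, is a mean curvature flow if
\[
\partial_t x=\Delta_{M_t}x=-\vec H,
\]
and it is \emph{ancient} if $t$ ranges over $(-\infty,0)$. Each coordinate function $u$ is thus \emph{caloric}, meaning that $\partial_t u=\Delta_{M_t}u$. The codimension of the flow is measured in the smallest affine subspace containing all of the $M_t$. To bound it, one has to show that certain caloric functions are constant.

The basic ancient flows are the dilations $\sqrt{-t}\,\Sigma$ of a \emph{shrinker}, an immersed submanifold with $\vec H=x^\perp/2$. Throughout, $\Sigma^n\subset\R^N$ is a closed connected shrinker, possibly multiply covered, and $E$ is its linear span. We write $\lambda_1$ for the first positive eigenvalue of $-\mathcal L_\Sigma$, where $\mathcal L_\Sigma=\Delta_\Sigma-\frac12\nabla_{x^T}$ is the drift Laplacian. We call $M_t/\sqrt{-t}$ an \emph{$\epsilon(t)$ $C^1$-graph} over $\Sigma$ if it can be parametrized as $p\mapsto x(p)+\varphi_t(p)$, $p\in\Sigma$, for a normal field $\varphi_t$ with $|\varphi_t|,|d\varphi_t|\le\epsilon(t)$. This is only ever required for very negative $t$.

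Our purpose is to give a short proof of the following result, \cite[Theorem 1.1]{SS}.

\begin{theorem}[Stryker--Sun]\label{thm:main}
Suppose that $M_t^n\subset\R^N$ is an ancient mean curvature flow, that $M_t/\sqrt{-t}$ is an $\epsilon(t)$ $C^1$-graph over $\Sigma$, and that for some $\delta<\lambda_1$,
\begin{equation}\label{eq:rate}
(-t)^{\frac12-\delta}\epsilon(t)\to0\quad\text{as }t\to-\infty.
\end{equation}
Then the smallest affine subspace containing the flow is $E+y$ for some fixed $y\in E^\perp$. In particular, $\mathrm{codim}(M_t)=\mathrm{codim}(\Sigma)$. If $\delta\le0$, then $y=0$.
\end{theorem}

The statement makes explicit two points that are tacit in \cite{SS}. First, the flow is said there to lie in the same subspace as $\Sigma$. For $\delta>0$ this can only hold up to translation, since $\sqrt{-t}\,\Sigma+y$ satisfies \eqref{eq:rate} for every $y\in E^\perp$. The proof in \cite{SS}, like ours, shows that the coordinates orthogonal to $E$ are constant. Second, connectedness is used in \cite[Lemma 3.1]{SS}. It is necessary, as one sees from two shrinking circles in parallel planes.

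With a few more lines, the proof also gives the endpoint $\delta=\lambda_1$.

\begin{theorem}\label{thm:critical}
If $\lambda_1<1/2$, then Theorem \ref{thm:main} remains true for $\delta=\lambda_1$.
\end{theorem}

Here the limit in \eqref{eq:rate} cannot be weakened to a bound; see Remark \ref{rem:torus}.

\subsection{Codimension Bounds for Ancient Flows}

Colding and Minicozzi \cite{CM} bounded the codimension of an ancient flow by its entropy, by counting caloric functions of polynomial growth. They also showed that a flow with a round cylinder as a tangent flow at $-\infty$ has codimension one. Under curvature pinching, Lee, Naff and Zhu \cite{LNZ} reached the same conclusion from a differential inequality for a Gaussian integral of curvature.

Stryker and Sun adapted the method of \cite{CM} to compact shrinkers, and theirs is the only earlier proof of Theorem \ref{thm:main} that we know. It begins with a Poincar\'e inequality \cite[Lemma 3.1]{SS}. From this they derive a decay estimate for the Gaussian norm of a caloric function \cite[Lemma 3.2]{SS}. That estimate carries an additive error, because the mean of the function changes with time, and the error is controlled by \cite[Lemma 7.1]{CM}. Finally, orthonormalization and a selection of good scales \cite[Lemma 3.9]{CM} give a competing lower bound, and hence a contradiction.

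\subsection{Strategy of the Proof}

We differentiate the Gaussian \emph{variance} $V_u$ of a caloric function $u$ in place of its norm. The term produced by the moving mean then integrates to exactly zero, so there is no additive error. The Poincar\'e inequality now shows that $(-t)^{-2\delta}V_u(t)$ is nonincreasing for very negative $t$. If $u$ is a coordinate orthogonal to $E$, this nonnegative quantity tends to $0$ at $-\infty$ by \eqref{eq:rate}, so it vanishes. The estimate on the mean, the orthonormalization, the selection of scales and the lower bound are no longer needed.

The ingredients are familiar. The variance is the function $f_1$ of \cite[\S3]{CM}, where it is shown to be nonincreasing, and it appears as $I_v$ in the proof of \cite[Lemma 3.2]{SS}. That a Poincar\'e inequality forces decay of the variance is classical for diffusion semigroups \cite[\S4.2]{BGL}. Our Lemma \ref{lem:poincare} is a form of \cite[Lemma 3.1]{SS}, which we reprove by the perturbation argument of Holley and Stroock \cite{HS}. What we add is the observation that the variance satisfies an error-free differential inequality along the flow, and that this alone gives the theorem.

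\subsection{Organization of the Paper}

The whole proof of Theorem \ref{thm:main} is in \S2. It relies only on Huisken's monotonicity formula, Rayleigh's inequality and the maximum principle. In \S3 we prove Theorem \ref{thm:critical} and comment on its sharpness and on individual time slices.

\section{Codimension rigidity by the Gaussian variance}

In this section we prove Theorem \ref{thm:main}. Define Gaussian measures on $M_t$ and on $\Sigma$ by
\[
d\mu_t=(-4\pi t)^{-\frac n2}e^{\frac{|x|^2}{4t}}\,d\mathrm{vol}_{M_t},
\qquad
d\nu=(4\pi)^{-\frac n2}e^{-\frac{|x|^2}{4}}\,d\mathrm{vol}_{\Sigma},
\]
and define the variance of a function $u$ on $M_t$ by
\[
V_u(t):=\min_{c\in\R}\int_M(u-c)^2\,d\mu_t.
\]

We use two standard facts. The weighted monotonicity formula (\cite{Hu}, \cite[Theorem 4.13]{Ec}; see \cite[\S3]{CM} for arbitrary codimension) says that every smooth function $f$ on a closed mean curvature flow satisfies
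\begin{equation}\label{eq:huisken}
\frac{d}{dt}\int_M f\,d\mu_t
=\int_M\Big((\partial_t-\Delta)f-\Big|\vec H+\frac{x^\perp}{2t}\Big|^2f\Big)\,d\mu_t.
\end{equation}
Rayleigh's inequality for $\mathcal L_\Sigma$, which is self-adjoint in $L^2(\nu)$, says that every $C^1$ function $f$ on $\Sigma$ satisfies
\begin{equation}\label{eq:rayleigh}
\lambda_1\min_{c\in\R}\int_\Sigma(f-c)^2\,d\nu\le\int_\Sigma|df|_g^2\,d\nu,
\end{equation}
where $g$ is the metric of $\Sigma$.

We first transfer \eqref{eq:rayleigh} to $M_t$.

\begin{lemma}\label{lem:poincare}
There is a constant $C=C(\Sigma)$ with the following property. If $M_t/\sqrt{-t}$ is an $\epsilon$ $C^1$-graph over $\Sigma$ with $\epsilon\le1/2$, then $\mu_t(M)\le C$, and every smooth function $u$ on $M_t$ satisfies
\[
\lambda_1(1-C\epsilon)\,V_u(t)\le(-t)\int_M|\nabla u|^2\,d\mu_t.
\]
\end{lemma}

\begin{proof}
Identify $M$ with $\Sigma$ by the graph map at the fixed time $t$, and let $g_t$ be the metric induced by $x+\varphi_t$. Then $(1-\epsilon)^2g\le g_t\le(1+\epsilon)^2g$, and by scaling,
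\[
d\mu_t=(4\pi)^{-\frac n2}e^{-\frac{|x+\varphi_t|^2}{4}}\,d\mathrm{vol}_{g_t},
\qquad
|du|_{g_t}^2=(-t)|\nabla u|^2.
\]
Since $\Sigma$ is compact, there is $K=1+C_0(\Sigma)\epsilon$ such that $K^{-1}\nu\le\mu_t\le K\nu$ and $|du|_g^2\le K|du|_{g_t}^2$. This bounds $\mu_t(M)$. By \eqref{eq:rayleigh},
\[
\lambda_1V_u(t)
\le K\lambda_1\min_{c}\int_\Sigma(u-c)^2\,d\nu
\le K\int_\Sigma|du|_g^2\,d\nu
\le K^3(-t)\int_M|\nabla u|^2\,d\mu_t,
\]
and $K^{-3}\ge1-3C_0\epsilon$.
\end{proof}

Next we differentiate the variance.

\begin{lemma}\label{lem:variance}
If $u$ is caloric on a closed mean curvature flow, then
\[
V_u'(t)\le-2\int_M|\nabla u|^2\,d\mu_t.
\]
\end{lemma}

\begin{proof}
The minimum defining $V_u(t)$ is attained at the mean $c(t)=\mu_t(M)^{-1}\int_Mu\,d\mu_t$, which is smooth in $t$. Apply \eqref{eq:huisken} to $f=(u-c(t))^2\ge0$. We have
\[
(\partial_t-\Delta)f=-2|\nabla u|^2-2c'(t)\,(u-c(t)),
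\]
and the last term integrates to zero against $\mu_t$.
\end{proof}

The theorem follows by combining the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The shrinker equation gives $\mathcal L_\Sigma x=-x/2$. Hence $\delta<\lambda_1\le1/2$, and \eqref{eq:rate} implies $\epsilon(t)\to0$. Choose $T<0$ so that for $t\le T$ Lemma \ref{lem:poincare} applies and $\lambda_1(1-C\epsilon(t))\ge\delta$.

Let $e\in E^\perp$ be a unit vector, and consider the caloric function $u=\langle x,e\rangle$. For $t\le T$, Lemmas \ref{lem:poincare} and \ref{lem:variance} give $V_u'\le\frac{2\delta}{t}V_u$. That is,
\[
(-t)^{-2\delta}V_u(t)\quad\text{is nonincreasing on }(-\infty,T].
\]
Since $e$ is orthogonal to $\Sigma$, we have $|u|=\sqrt{-t}\,|\langle\varphi_t,e\rangle|\le\sqrt{-t}\,\epsilon(t)$. Taking $c=0$ in the definition of $V_u$, we get
\begin{equation}\label{eq:limit}
0\le(-t)^{-2\delta}V_u(t)\le C(-t)^{1-2\delta}\epsilon(t)^2\to0\quad\text{as }t\to-\infty.
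\end{equation}
Therefore $V_u\equiv0$ on $(-\infty,T]$, so $u(\cdot,t)$ is constant for each $t\le T$. By the maximum principle, a caloric function that equals a constant at one time equals that constant at all later times. Thus $u$ is constant on $M\times(-\infty,0)$.

As $e$ was arbitrary, the flow lies in $E+y$ for a fixed $y\in E^\perp$. Moreover $|y|\le\sqrt{-t}\,\epsilon(t)=o((-t)^\delta)$, so $y=0$ if $\delta\le0$.

It remains to see that no smaller affine subspace contains the flow. We have $\int_\Sigma x\,d\nu=-2\int_\Sigma\mathcal L_\Sigma x\,d\nu=0$, so the affine span of $\Sigma$ contains the origin and equals $E$. Hence $\Sigma$ contains $\dim E+1$ affinely independent points. Affine independence is an open condition and $\epsilon(t)\to0$, so the same is true of $M_t$ for all very negative $t$.
\end{proof}

\section{The critical rate and further remarks}

In this section we treat the case $\delta=\lambda_1$ and make two remarks. None of this is needed for Theorem \ref{thm:main}.

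\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $\eta=\frac12-\lambda_1>0$. By \eqref{eq:rate}, there is $T<0$ with $\epsilon(t)\le(-t)^{-\eta}\le1/2$ for $t\le T$. Take $u=\langle x,e\rangle$ as before and set $W=(-t)^{-2\lambda_1}V_u$. For $t\le T$, Lemmas \ref{lem:poincare} and \ref{lem:variance} give
\[
W'\le\frac{2\lambda_1C\epsilon(t)}{-t}\,W\le C(-t)^{-1-\eta}\,W.
\]
So $\exp\big(-\frac C\eta(-t)^{-\eta}\big)W(t)$ is nonincreasing. It is nonnegative, and it tends to $0$ at $-\infty$ by \eqref{eq:limit}. Hence $V_u\equiv0$ on $(-\infty,T]$, and the rest of the proof is unchanged.
\end{proof}

\begin{remark}\label{rem:torus}
The torus curves of \cite{AAAW} show that Theorem \ref{thm:critical} is sharp; the case $m=2$ below is noted in \cite[Remark 3.4]{SS}. For an integer $m\ge2$, let
\[
\gamma_t(\theta)=\big(re^{i\theta},\,r^{m^2}e^{im\theta}\big)\in\C^2,
\qquad\text{where } r>0 \text{ and } r^2+r^{2m^2}=-2t.
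\]
Then $r'=-r/|\partial_\theta\gamma_t|^2$, so $\gamma_t$ is an ancient curve shortening flow, and it spans $\R^4$. We have $\gamma_t/\sqrt{-t}=(ae^{i\theta},be^{im\theta})$, where $a^2+b^2=2$ and $a$ is comparable to $(-t)^{\frac1{2m^2}-\frac12}$ as $t\to-\infty$. This is an $O(a)$ $C^1$-graph over the $m$-covered circle $(0,\sqrt2e^{im\theta})$, for which $\lambda_1=\frac1{2m^2}$. Thus $(-t)^{\frac12-\lambda_1}\epsilon(t)$ is bounded, yet the flow has codimension three and the shrinker has codimension one.
\end{remark}

\begin{remark}
As in \cite{SS}, codimension refers to the flow as a whole. In fact every single slice $M_t$ spans $E+y$. We have seen this for very negative $t$, so it suffices to know that a caloric function $u$ which is not identically zero at a time $t_1$ cannot vanish identically at a time $t_2\in(t_1,0)$. This is the classical backward uniqueness argument (see \cite{AN}, and compare \cite{BL}), which we recall.

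Put $I=\int_{M_t}u^2$ and $D=\int_{M_t}|\nabla u|^2$. On $[t_1,t_2]$ the curvature is bounded, so for some constant $\Lambda$, as long as $I>0$,
\[
I'\ge-2D-\Lambda I,
\qquad
D'\le-2\int_{M_t}(\Delta u)^2+\Lambda D\le-\frac{2D^2}{I}+\Lambda D.
\]
Hence $(D/I)'\le2\Lambda D/I$, so $D/I$ stays bounded. Then $(\log I)'$ is bounded below, and $I$ cannot reach zero on $[t_1,t_2]$.
\end{remark}

\begin{thebibliography}{AAAW13}

\bibitem[AAAW13]{AAAW}
D.~J. Altschuler, S.~J. Altschuler, S.~B. Angenent and L.~F. Wu,
\emph{The zoo of solitons for curve shortening in $\R^n$},
Nonlinearity \textbf{26} (2013), 1189--1226.

\bibitem[AN67]{AN}
S.~Agmon and L.~Nirenberg,
\emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space},
Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem[BGL14]{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators},
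Springer, 2014.

\bibitem[BL22]{BL}
J.~Baldauf and T.-K. Lee,
\emph{Parabolic frequency for the mean curvature flow},
arXiv:2210.14286.

\bibitem[CM20]{CM}
T.~H. Colding and W.~P. Minicozzi II,
\emph{Complexity of parabolic systems},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020), 83--135; arXiv:1903.03499.

\bibitem[Eck04]{Ec}
K.~Ecker,
\emph{Regularity Theory for Mean Curvature Flow},
Birkh\"auser, 2004.

\bibitem[HS87]{HS}
R.~Holley and D.~Stroock,
\emph{Logarithmic Sobolev inequalities and stochastic Ising models},
J. Statist. Phys. \textbf{46} (1987), 1159--1194.

\bibitem[Hui90]{Hu}
G.~Huisken,
\emph{Asymptotic behavior for singularities of the mean curvature flow},
J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[LNZ25]{LNZ}
T.-K. Lee, K.~Naff and J.~Zhu,
\emph{Planarity and convexity for pinched ancient solutions of mean curvature flow},
arXiv:2504.17922.

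\bibitem[SS19]{SS}
D.~Stryker and A.~Sun,
\emph{Codimension bounds and rigidity of ancient mean curvature flows by the tangent flow at $-\infty$},
arXiv:1909.02535.

\end{thebibliography}

\end{document}
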